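\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}
\newcommand{\tr}[1]{\langle #1\rangle}

\title[Mixed quasi-\'etale surfaces with $p_g=0$]{Mixed quasi-\'etale surfaces with $p_g=0$ and their fundamental group: a classification by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Surfaces of general type, finite group actions}
\subjclass[2020]{14J29, 14H37, 20D15, 20F34}

\begin{document}

\begin{abstract}
Frapporti showed by a computer search that there are 13 families of mixed quasi-\'etale quotients $(C\times C)/G$ with $p_g=q=0$ for which $(C\times C)/G^0$ has at most nodes. We prove this theorem without a computer and without a library of small groups. The main tool is that the $G^0$-module $H^1(C,\mathbb C)$ has almost nothing in common with its conjugate under $G$, a property inherited by the quotients of $G$. The families arise from four short constructions, from which we also compute their topological invariants.
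\end{abstract}
\maketitle

\section*{Introduction}

Since Catanese's paper \cite{Cat}, quotients of products of curves have been a main source of surfaces of general type with $p_g=0$. Free actions were studied in \cite{BCG}, and diagonal actions with canonical singularities in \cite{BCGP}.

Let $C$ be a curve of genus $g\ge2$. An action of a finite group $G$ on $C\times C$ is \emph{mixed} if the subgroup $G^0$ preserving the factors has index two. As usual, $G^0$ is taken to act faithfully on each factor. If the action is free outside a finite set, then $X=(C\times C)/G$ is a \emph{mixed quasi-\'etale quotient}. We give a new proof of the following result.

\begin{thm}[Frapporti \cite{Fra}]
Let the canonical model of a minimal surface $S$ with $p_g=q=0$ be a mixed quasi-\'etale quotient $X=(C\times C)/G$, and suppose that $Y=(C\times C)/G^0$ has at most nodes. Then $S$ is of general type and lies in one of the 13 families of Table \ref{tab}. All these families occur.
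\end{thm}

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{3pt}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$K_S^2$&Sing$(X)$&Type&$G^0$&$G$&$b_2(X)$&$H_1(S,\Z)$&$\pi_1(S)$&Label\\
\hline\hline
1&$2A_1,2A_3$&$2^3,4$&$D_4\times\Z_2$&$\Z_2^3\rtimes\Z_4$&1&$\Z_4$&$\Z_4$&A.1.1\\
\hline
2&$6A_1$&$2^5$&$\Z_2^3$&$\Z_2^2\rtimes\Z_4$&2&$\Z_2\times\Z_4$&$\Z_2\times\Z_4$&A.2.1\\
2&$6A_1$&$4^3$&$\hat H/U$&$G_{0,1}/U$&2&$\Z_2^3$&$\Z_2^3$&A.2.2\\
2&$A_1,2A_3$&$2^3,4$&$\Z_2^4\rtimes\Z_2$&$\Z_2^4\rtimes\Z_4$&1&$\Z_4$&$\Z_4$&A.3.1\\
2&$A_1,2A_3$&$2^2,3^2$&$\Z_3^2\rtimes\Z_2$&$\Z_3^2\rtimes\Z_4$&1&$\Z_3$&$\Z_3$&A.3.2\\
\hline
4&$4A_1$&$2^5$&$D_4\times\Z_2$&$D_{2,8,5}\rtimes\Z_2$&2&$\Z_2\times\Z_8$&$\Z_2^2\rtimes\Z_8$&A.4.1\\
4&$4A_1$&$2^5$&$\Z_2^4$&$(\Z_2^2\rtimes\Z_4)\times\Z_2$&2&$\Z_2^3\times\Z_4$&K-N&A.4.2\\
4&$4A_1$&$4^3$&$\hat H/\tr{u_a}$&$G_{0,1}/\tr{u_a}$&2&$\Z_2^3$&$\Z_4^2\rtimes\Z_2$&A.4.3\\
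\hline
8&$\emptyset$&$2^5$&$D_4\times\Z_2^2$&$(D_{2,8,5}\rtimes\Z_2)\times\Z_2$&2&$\Z_2^3\times\Z_8$&$\infty$&A.5.1\\
8&$\emptyset$&$4^3$&$\hat H$&$G_{0,1}$&2&$\Z_4^3$&$\infty$&A.5.2\\
8&$\emptyset$&$4^3$&$\hat H$&$G_{1,u_a}$&2&$\Z_2^4\times\Z_4$&$\infty$&A.5.3\\
8&$\emptyset$&$4^3$&$\hat H$&$G_{1,1}$&2&$\Z_2^2\times\Z_4^2$&$\infty$&A.5.4\\
8&$\emptyset$&$4^3$&$\hat H$&$G_{0,u_b}$&2&$\Z_2^2\times\Z_4^2$&$\infty$&A.5.5\\
\hline
\end{tabular}
\medskip
\caption{The thirteen families}\label{tab}
\end{table}

The type lists the branching indices of $C\to C/G^0$. The group $D_n$ is dihedral of order $2n$, $D_{2,8,5}=\tr{x,y\mid x^2,y^8,xyxy^{-5}}$, and K-N is the fundamental group of the Keum--Naie surfaces. For type $4^3$, \cite{Fra} refers to the groups by their numbers in the MAGMA library. We do not rederive those numbers, but define the groups explicitly in \S\ref{c444}; they satisfy $|\hat H|=128$ and $|G_{e,\zeta}|=256$. The labels are those of \cite{Fra}, up to the order of the last two.

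The proof in \cite{Fra} bounds $|G^0|$ and runs through the library groups of each admissible order. Ten cases beyond the library need separate machine calculations. The braid orbits and the fundamental groups are also found by computer. The extension to arbitrary singularities in \cite{FP} is algorithmic as well. For free actions, the authors of \cite{BCG} remark that their computations could be replaced by a much longer argument, which they do not give.

Our proof rests on the identity
\[K_S^2+\nu=4+\mu=8-2t .\]
Here $2\nu$ is the number of nodes of $Y$, $t$ is the number of $A_3$ points of $X$, and $\mu$ is the inner product of the $G^0$-character $H^1(C,\mathbb C)$ with its conjugate under $G$. The number $\mu$ cannot increase on passing to a quotient of $G$, so the bound $\mu\le4$ can be tested on very small groups. Together with the restrictions that the singularities put on conjugacy classes, this shows that $G$ is a $2$-group, with one exception. The $2$-groups are then determined, type by type, from their Frattini quotients.

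Several ingredients are borrowed. The setting, the description of the singularities and the use of Armstrong's theorem come from \cite{Cat,Fra,BCGP}. The role of common constituents in the cohomology of such quotients appears in \cite{BP,Bon}. The exclusion of $K_S^2=3,5$ for nodal $X$ is contained in \cite{Keum}. A Beauville group of order 128 is studied in \cite{BBF}, and relations for the group of A.5.1, read off from computer data, appear in \cite{Kim}. No earlier classification of surfaces is used.

Section \ref{not} fixes the notation and Section \ref{num} proves the numerical restrictions. We construct the families in Section \ref{con} and compute their fundamental groups in Section \ref{pi}. Section \ref{cla} shows that the list is complete.

\section{Notation}\label{not}

Put $H=G^0$, $N=|H|$ and $K=K_S^2$. The elements of $G\setminus H$ are called \emph{outer}. For an outer element $\g$ put $\f(h)=\g h\g^{-1}$. By \cite[Proposition 3.16]{Cat}, in suitable coordinates
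\begin{equation}\label{act}
h(x,y)=(hx,\f(h)y),\qquad \g(x,y)=(y,\g^2x).
\end{equation}
The extension $G$ is determined by the pair $(\f,\g^2)$. The only conditions on this pair are that $\f$ fixes $\g^2$ and that $\f^2$ is conjugation by $\g^2$. Note that $(h\g)^2=h\f(h)\g^2$. We write \emph{stable} for $\f$-invariant.

The $G$-invariant $1$-forms on $C\times C$ correspond to the $1$-forms on $C/H$, so $q=0$ means that $C/H=\mathbb P^1$. By Riemann's existence theorem, $C$ is then given by its branch points and a surjection
\[\psi\colon\T=\T(m_1,\dots,m_r)=\tr{c_1,\dots,c_r\mid c_i^{m_i},\,c_1\cdots c_r}\longrightarrow H\]
for which $h_i=\psi(c_i)$ has order $m_i$. A \emph{family} is a class of data $(G;h_1,\dots,h_r)$ up to isomorphisms and braid moves $(h_i,h_{i+1})\mapsto(h_ih_{i+1}h_i^{-1},h_i)$.

Let $\Sigma$ be the union of the conjugates of the groups $\tr{h_i}$. It is the set of elements with a fixed point on $C$. For even $m_i$ put $z_i=h_i^{m_i/2}$. We write $\sim$ for conjugacy in $H$, $Z(h)$ for the centralizer in $H$, $h^k=k^{-1}hk$ and $[h,k]=h^{-1}h^k$. The Frattini subgroup of $H$ is $\Phi$.

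Besides Sylow theory and Burnside's basis theorem, we use the following facts. For the first three see \cite{Hup,Isa}, and for the last see \cite{Hall}.
\begin{itemize}
\item[(G1)] Dividing by a normal subgroup of order prime to $p$ induces a bijection on the classes of $p$-elements, and maps their centralizers onto centralizers.
\item[(G2)] The generalized Fitting subgroup contains its centralizer. If $H$ is solvable and $O_{p'}(H)=1$, then $H/O_p(H)$ acts faithfully on the Frattini quotient of $O_p(H)$.
\item[(G3)] A nonabelian $2$-group whose abelianization has order 4 is dihedral, semidihedral or generalized quaternion.
\item[(G4)] The nonabelian simple groups of order below 15000 with no prime factor above 7 are $\mathfrak A_5,\mathfrak A_6,\mathfrak A_7,L_2(7),L_2(8)$ and $U_3(3)$.
\end{itemize}

We say that $h$ \emph{absorbs} a normal subgroup $R$ if all elements of $hR$ are conjugate to $h$. By induction, this holds if $R$ has a series of normal subgroups of $H$ whose factors have order at most 2 and are generated by commutators $[h,k]$. In $\T(2,4,4)=\Z[i]\rtimes\tr i$ the generators $c_2,c_3$ absorb the derived subgroup $(1-i)\Z[i]$. Hence:
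\begin{itemize}
\item[(E)] In a $2$-group quotient of $\T(2,4,4)$, the Frattini cosets of $c_2$ and $c_3$ consist of conjugates of $c_2^{\pm1}$ and $c_3^{\pm1}$ respectively.
\end{itemize}

\section{On the invariants of mixed quasi-\'etale surfaces}\label{num}

By \eqref{act}, the fixed locus of $h\in H$ is $\mathrm{Fix}(h)\times\mathrm{Fix}(\f(h))$, and that of an outer element $\g$ is a copy of $\mathrm{Fix}(\g^2)\subset C$. So the hypotheses on the action say:
\begin{itemize}
\item[(A)] $\Sigma\cap\f(\Sigma)$ contains no element of order greater than 2;
\item[(B)] no outer element is an involution.
\end{itemize}
A nontrivial stabilizer is therefore either $\Z_2\subset H$, or $\Z_4$ generated by an outer element. In the second case the differential is antidiagonal with square $-1$, so its eigenvalues are $\pm i$. Thus $X$ has $s$ nodes and $t$ points of type $A_3$, and $t=0$ if and only if no outer element has its square in $\Sigma$. The singularities are canonical and $K_X$ is ample, so $S$ is minimal of general type. Hurwitz's formula gives
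\begin{equation}\label{ord}
K=\frac{4(g-1)^2}{N},\qquad N=\frac{K\alpha^2}4,\qquad\text{where}\quad \frac2\alpha=r-2-\sum_i\frac1{m_i}.
\end{equation}

Let $V$ be the character of $H$ on $H^1(C,\mathbb C)$. By Lefschetz's formula, $2-V(h)=|\mathrm{Fix}(h)|$ for $h\neq1$. Hence, as in \cite{Bro}, a nontrivial irreducible representation $\rho$ occurs in $V$ with multiplicity
\begin{equation}\label{mult}
(r-2)\dim\rho-\sum_i\dim\rho^{\tr{h_i}} .
\end{equation}
Put $\mu=\tr{V,V\circ\f}$ and $\nu=\sum_{i,j}\nu_{ij}$, where
\[\nu_{ij}=\frac{|Z(z_i)|}{m_im_j}\ \text{ if $m_i,m_j$ are even and }z_i\sim\f(z_j),\qquad\nu_{ij}=0\ \text{ otherwise.}\]

\begin{prop}\label{key}
If $q=0$ and (A), (B) hold, then $\nu=s+t/2$ and
\[K+\nu=4+\mu=8\chi(\mathcal O_S)-2t .\]
We have $p_g=0$ if and only if either $K+\nu=8$ and $t=0$, or $K+\nu=4$. In the latter case $t=2$. In both cases $b_2(X)=2-t/2$.
\end{prop}

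\begin{proof}
An involution $z$ has $\sum_{z_i\sim z}|Z(z)|/m_i$ fixed points on $C$. So by (A), exactly $N\nu$ points of $C\times C$ have nontrivial stabilizer, and $\nu=s+t/2$. Since $V$ has no trivial constituent, the inner product of $2-V$ and $2-V\circ\f$ is $4+\mu$. Computed as a sum over $H$, it is $K+\nu$.

Next, $e(S)=K/2+3s/2+15t/4$, so Noether's formula gives $8\chi=K+s+5t/2=K+\nu+2t$. In particular $t$ is even, and $\chi=1$ leaves $(\mu,t)=(4,0)$ or $(0,2)$. Conversely, if $\mu=0$ there is no $H$-invariant $2$-form. Finally, $b_2(X)=10-K-s-3t$.
\end{proof}

For the rest of this section let $p_g=0$. Then $K\le8$, and $\nu=0$ if $K=8$.

\begin{rem}\label{quo}
Let $M\le H$ be normal in $G$, and mark with a bar the numbers defined by the same formulas for $H/M$ acting on $C/M$. Since $H^1(C/M)=H^1(C)^M$, the same computation gives
\[\bar K+\bar\nu\le4+\bar\mu\le4+\mu\le8 .\]
The first inequality is an equality if (A) holds in $H/M$. Also, if a stable irreducible character has multiplicity 2 in $V$, then $V$ and $V\circ\f$ have no other common constituent.
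\end{rem}

\begin{lem}\label{par}
The numbers $2\nu_{ij}$ and $N/(m_im_j)-\nu_{ij}$ are nonnegative integers. If $i=j$ and $t=0$, both are even.
\end{lem}

\begin{proof}
Let $\tr{h_i}\times\tr{h_j}$ act on $G\setminus H$ by left and right multiplication. By (A) the stabilizers have order at most 2. The two numbers count the non-free and the free orbits. For $i=j$, inversion permutes the orbits of each kind. If it fixes an orbit, then $\g^{-1}=u\g v$ with $u,v\in\tr{h_i}$. So $(\g u)^2=v^{-1}u\in\Sigma$ and $t>0$.
\end{proof}

\begin{prop}\label{types}
\begin{itemize}
\item[a)] The number $\alpha$ is an even integer divisible by every $m_i$. If some $\alpha/m_i$ is odd, then $K\in\{2,4,8\}$, and $K=2$ forces $t=2$.
\item[b)] If $m_i=\alpha$ and $K\le4$, then $z_i$ is central in $G$.
\item[c)] $K\ne3,5$.
\item[d)] The type is one of the following, with $\alpha$ as subscript:
\begin{gather*}
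(2,3,7)_{84},\ (2,3,9)_{36},\ (2,3,18)_{18},\ (2,4,5)_{40},\ (2,5,5)_{20},\ (2,5,10)_{10};\tag{I}\\
\begin{gathered}
(2,3,8)_{48},\ (2,3,10)_{30},\ (2,3,12)_{24},\ (2,4,6)_{24},\ (3,3,4)_{24},\ (2,6,6)_{12},\\
(3,3,6)_{12},\ (3,4,4)_{12},\ (3,6,6)_6,\ (2^3,3)_{12},\ (2^2,3^2)_6;
\end{gathered}\tag{II}\\
(2,4,12)_{12},\ (2^3,6)_6;\tag{III}\\
(2,4,8)_{16},\ (2,8,8)_8,\ (4^3)_8,\ (2^3,4)_8,\ (2^2,4^2)_4,\ (2^5)_4,\ (2^6)_2.\tag{IV}
\end{gather*}
\end{itemize}
\end{prop}

\begin{proof}
a) By Lemma \ref{par}, $N/m_i^2=K(\alpha/m_i)^2/4$ is an integer if $t=0$. If $t=2$, it lies in $\frac12\Z$ and $K\le3$. This gives everything except the parity of $\alpha$. By (B), $N$ is even. If $\alpha$ were odd, then $N\equiv2\pmod4$, so $H$ would have a subgroup of index 2. But it would be generated by elements of odd order.

b) Here $N/m_i^2$ is $\frac12$ or $1$, and Lemma \ref{par} forces $\nu_{ii}=N/m_i^2$.

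c) Consider the orthogonal complement of the exceptional curves in the unimodular lattice $H^2(S,\Z)/\mathrm{torsion}$. It contains $K_S$, and its discriminant is $\pm2^s4^t$ divided by a square. If $t=2$ and $K=3$, it has rank one and $s=0$, so $K$ would be a square. If $t=0$ and $K\in\{3,5\}$, it has signature $(1,1)$ and $s$ is odd. For a basis $K_S,E$ we get $KE^2-(K_SE)^2=-2\cdot4^j$. But 2 is not a square modulo $K$.

d) Order the $m_i$ increasingly and put $c=r-2-\sum_{i<r}1/m_i$. Then $m_r=(1+2/d)/c$, where $d=\alpha/m_r$ is an integer. In particular $0<cm_{r-1}\le3$. This leaves the initial segments $(2,3),\dots,(2,8)$, $(3,3),\dots,(3,6)$, $(4,4)$, $(4,5)$, $(5,5)$, $(2,2,2)$, $(2,2,3)$, $(2,2,4)$, $(2,3,3)$, $(3^3)$, $(2^4)$ and $(2^5)$. Solving for $m_r$ and imposing a) gives the list (compare the list of tuples in \cite{BCG}).
\end{proof}

\section{Constructing the families}\label{con}

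In each construction, \eqref{ord} and Proposition \ref{key} give $p_g=0$ and the entries $K_S^2$, Sing$(X)$ and $b_2$ of Table \ref{tab}.

\subsection{Type $(2^2,3^2)$}
Let $G=\F_9\rtimes\tr\g$, where $\g$ has order 4 and acts as multiplication by $i=\sqrt{-1}$. Take $h_1=\g^2$, and let $h_3,h_4$ be the translations by $1$ and $1+i$. Then (A) and (B) hold, and $K=\nu=2$. This is A.3.2.

\subsection{Type $(2^3,4)$}\label{c2224}
Let $G=\Z_2\wr\Z_4$, where $\g$ generates $\Z_4$, and let $c$ be a standard basis vector of $\Z_2^4$. Put $a=\g^2$ and $b=c\f(c)$, and take the generators $(a,b,c,d)$ with $d=(abc)^{-1}$. With $x=(ab)^2$ and $y=(ac)^2$ we have $\Phi=\tr{x,y}$ and
\begin{equation}\label{f2224}
\f(a)=a,\qquad\f(b)=by,\qquad\f(c)=bc,\qquad\g^2=a .
\end{equation}
This is A.3.1, and the quotient by the central involution $x$ is A.1.1. In both, $\f(d)\notin d\Phi$ and the squares of outer elements lie in $a\tr{b,\Phi}$, so (A) and (B) hold. The only nonzero $\nu_{ij}$ are $\nu_{11}=2$ and, for A.1.1, $\nu_{44}=1$. Thus $K+\nu=4$.

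\subsection{Type $(2^5)$}
Let $H=\tr{a,b}\times\tr{u,v}=D_4\times\Z_2^2$, where $a,b$ are reflections, and put $z=(ab)^2$. Take the generators $(a,au,b,bv,uv)$ and
\begin{equation}\label{f25}
\f(a)=auv,\quad\f(b)=buv,\quad\f(u)=uz,\quad\f(v)=v,\quad\g^2=ab .
\end{equation}
This is A.5.1; here $\tr{uv,\g}=D_{2,8,5}$. The quotients by $\tr v$, $\tr z$ and $\tr{v,z}$ are A.4.1, A.4.2 and A.2.1. Squares of outer elements lie in $ab\tr{uv,z}$, so (B) holds and $t=0$. The pairs $(i,j)$ with $\nu_{ij}\ne0$ are, in the four cases: none; those with $i,j\le2$; $(5,5)$; and $(1,2),(2,1),(5,5)$. So $\nu=0,4,4,6$.

\subsection{Type $(4^3)$}\label{c444}
Write $a,b,c$ for the generators of $\T=\T(4,4,4)$. The kernel $\Psi$ of $\T\to\Z_2^2$ is a polygonal group of type $(2^6)$, generated by two conjugates of each of $a^2,b^2,c^2$. Put
\begin{gather*}
\hat H=\T/\Psi',\qquad \T^*=\T/[\Psi',\T],\qquad D=\Psi'/[\Psi',\T],\\
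u_a=[a^2,b],\ \ u_b=[b^2,c],\ \ u_c=[c^2,a],\qquad\e_a=[b^2,c^2],\ \ \e_b=[c^2,a^2],\ \ \e_c=[a^2,b^2].
\end{gather*}
The Frattini subgroup of $\hat H$ is $\Z_2^5$, with basis $a^2,b^2,c^2,u_a,u_b$. For distinct $h,k\in\{a,b,c\}$ we have $(h^2)^k=h^2u_h$ in $\hat H$. The centre is $U=\{1,u_a,u_b,u_c\}$, the derived subgroup is $\tr{a^2b^2c^2,U}$, and $\hat H^{ab}=\Z_4^2$.

\begin{lem}\label{star}
The group $D$ is $\Z_2^3$, with basis $\e_a,\e_b,\e_c$. In $\T^*$ the element $u_a$ is an involution centralizing $\Psi$, and the following relations hold, together with their cyclic permutations:
\[(a^2)^c=a^2u_a\e_b,\quad[u_a,b]=\e_c,\quad[u_a,c]=\e_b,\quad[u_a,a]=\e_b\e_c,\quad u_au_bu_c=\e_a\e_b\e_c .\]
\end{lem}

\begin{proof}
The commutator is a $\T$-invariant bilinear pairing on $\Psi/\Psi'$ whose values generate $D$. Conjugating $\e_c$ and $\e_b$ by $a$ gives $[a^2,u_b]=[a^2,u_c]=1$. By symmetry, $U$ lies in the radical. So the $\e$'s generate $D$, and $u_a^2=1$. Conjugating $a^2$ twice by $b$ gives $[u_a,b]=\e_c$. As $a^2$ commutes with $bc$, we have $(a^2)^{c^{-1}}=a^2u_a$. This gives the two formulas involving $c$, and then $[u_a,a]$.

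Now let $b,c$ act on $\Z[i]/4$ by $z\mapsto iz$ and $z\mapsto iz+1$. In this quotient of $\T^*$ we have $a^2=1$, while $u_b,u_c,\e_a$ are the translations by $2i,2,2+2i$. This quotient and its cyclic permutations give the independence of the $\e$'s and the last formula.
\end{proof}

In particular, all elements of $\T^*$ outside $\Psi$ have order 4. So any generating pair of $\T^*$ or $\hat H$ is the image of $(a,b)$ under an automorphism. For $e\in\{0,1\}$ and $\zeta\in U$, define an extension $G_{e,\zeta}$ of $\hat H$ by
\begin{equation}\label{f444}
\f(a)=ab^2u_a^e,\qquad\f(b)=bc^2,\qquad\g^2=a^2c^2\zeta .
\end{equation}
Then $\f$ multiplies $a^2,b^2,c^2$ by $u_b,u_c,u_b$ respectively. It follows that $\f$ fixes $\g^2$ and that $\f^2$ is conjugation by $\g^2$, as required.

These groups give A.5.2--A.5.5. The quotients $G_{0,1}/\tr{u_a}$ and $G_{0,1}/U$ give A.4.3 and A.2.2. Condition (A) holds already in $\hat H^{ab}$. Modulo $U$, the squares of outer elements are
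\begin{equation}\label{sq}
a^2b^2,\quad b^2c^2,\quad a^2c^2,\quad a^2b^2c^2 .
\end{equation}
So (B) holds and $t=0$. We have $\nu=0,4,6$ for $N=128,64,32$.

\begin{lem}\label{four}
The extensions of $\hat H$ for which $\f$ acts on $\hat H^{ab}$ by $a\mapsto ab^2$, $b\mapsto bc^2$ are the eight extensions $G_{e,\zeta}$. They form four families: for each $e$, one family contains three values of $\zeta$ and another contains the fourth.
\end{lem}

\begin{proof}
After conjugating by an element of $\{1,a,b,c\}$, we have $\f(a)=ab^2p$ and $\f(b)=bc^2q$ with $p,q\in U$. Conjugation by $a^2,b^2,c^2$ multiplies $(p,q)$ by $(1,u_a),(u_b,1),(u_c,u_c)$. So $(p,q)$ reduces to $(u_a^e,1)$ for a unique $e$. This determines $\g$ up to $U$, and hence determines $\zeta$.

Up to conjugation, braids act on triples through $\mathfrak S_3$. Only the cyclic permutations preserve the given action on $\hat H^{ab}$. Having order 3, they fix $e$. They act on the four values of $\zeta$ by affine maps, whose linear part is their nontrivial action on $U$. So the orbits have sizes 1 and 3.
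\end{proof}

\section{The fundamental group}\label{pi}

Let $\Pi=\ker\psi=\pi_1(C)$. The lifts of $G$ to the universal cover of $C\times C$ form a group $\G\subset\T\wr\Z_2$. It is generated by the pairs $(g_1,g_2)$ with $\psi(g_2)=\f\psi(g_1)$ and by $\tilde\g\colon(x,y)\mapsto(y,\tau x)$, where $\psi(\tau)=\g^2$. We have
\[\tilde\g^2=(\tau,\tau),\qquad\tilde\g(g_1,g_2)\tilde\g^{-1}=(g_2,\tau g_1\tau^{-1}).\]
Armstrong's theorem \cite{Arm} gives $\pi_1(S)=\pi_1(X)=\G/F$, where $F$ is generated by the elements with a fixed point. These are the pairs of involutions in $\G$ and, if $t=2$, their outer square roots.

Let $J=\{g\in\Pi:(g,1)\in F\}$, a normal subgroup of $\T$. We may compute modulo any normal subgroup of $\T$ contained in $J$. If $(w,w')\in\G$ is a pair of involutions and $\psi(g)$ commutes with $\psi(w)$, then $(w^g,w')$ is another such pair. Therefore
\begin{equation}\label{J}
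[w,g]\in J .
\end{equation}

\begin{prop}
The groups $\pi_1(S)$ and $H_1(S,\Z)$ of the families of Section \ref{con} are those of Table \ref{tab}.
\end{prop}

\begin{proof}
\emph{A.3.2.} The outer elements generate $G$ and have fixed points. So $\pi_1$ is generated by the images of $\Pi\times1$ and $1\times\Pi$, and these commuting subgroups coincide. Hence $\pi_1$ is a quotient of $\Pi/[\Pi,\T]$. This group is generated by $\omega=[c_3,c_4]$ and $k=(c_1c_3)^2$, both of order dividing 3. As $\f$ has determinant 1 on $\F_9$, the commutator of lifts of $h_3$ and $h_4$ is $(\omega,\omega)$. So $\omega$ is trivial in $\pi_1$. The surjection $\T\to\Z_3$, summed over both coordinates, kills $F$ but not $(k,1)$. Thus $\pi_1=\Z_3$.

\smallskip
\emph{A.3.1 and A.1.1.} Use the letters of \S\ref{c2224} in $\T$, with $\tau=a$ and $w=(bc)^2$. Modulo $J$, the element $a$ centralizes $\T'$, and $x=1$ for A.1.1. So the conjugates $a,a^b,a^c,a^{bc}$ commute, and their product $k=[y,b]$ is central. The relation $d^4=1$ becomes $w^2=1$, so $w$ is central too, and $\Pi/J=\tr{k,w}$.

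Therefore $\pi_1$ is generated by $\eta=(c,bc)$ and $\theta=(b,by)$, whose squares are $(1,w)$ and $(1,k)$. Now $\tilde\g\in F$ and $\tilde\g\eta\tilde\g^{-1}=\theta\eta\,(1,k)$. So $\theta=1$ in $\pi_1$, which is thus cyclic of order at most 4.

Conversely, map $\T$ onto $D_4=\tr{b,c}$ by killing $a$. In the image of $\G$, the subgroup $\tr{\tilde\g,(b,b),(w,w)}$ is normal with quotient $\Z_4$. It contains the image of $F$. Indeed, pairs of involutions go to $1$ or $(w,w)$. Outer elements with a fixed point go to involutions $(g,g^{-1})\tilde\g$, and \eqref{f2224} forces $g\in\tr{b,w}$.

\smallskip
\emph{A.2.2.} By \eqref{J}, the elements $a^2,b^2,c^2$ are central modulo $J$. So $J=\Pi$ and $\pi_1=G/\Phi=\Z_2^3$.

\smallskip
\emph{A.4.3.} The conjugates of $b^2$ and $c^2$ centralize $\Psi$ modulo $J$, so $\Psi'\le J$. The image of $\G$ in $\hat H\wr\Z_2$ contains $G_{0,1}$ with index 2. The pairs of involutions become $(h,\f(h)u_a)$ with $h\sim b^2$ or $h\sim c^2$. They lie outside $G_{0,1}$, so $\pi_1=G_{0,1}/\tr{b^2c^2,U}$. This is $\tr{\g,c}\rtimes\tr{a\g}=\Z_4^2\rtimes\Z_2$, with abelianization $\Z_2^3$.

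\smallskip
\emph{A.2.1.} Here $c_1,c_2,c_5$ are central modulo $J$, so we may work in $\T^{ab}=\Z_2^4$, where $\Pi$ is generated by $k=c_3c_4$. Then $\G$ has order 64 and $F=\tr{(c_1,c_2),(c_2,c_1),(c_5,c_5)}$. So $\pi_1=\tr{(k,1)}\times\tr{\tilde\g}=\Z_2\times\Z_4$.

\smallskip
\emph{A.4.1.} Put $c_i'=c_3c_ic_3$. The elements $c_i,c_i'$ with $i=1,2,5$ generate a subgroup of index 2 and type $(2^6)$. By \eqref{J} we may replace it by its abelianization $\Z_2^5$. Then $\Pi$ is generated by the central involutions $k=c_1c_2c_5$ and $\omega=c_1c_1'c_2c_2'$, and $\G$ has order 512. The group
\[F=\tr{(c_1,c_2),\ (c_2,c_1'),\ (c_1',c_2'),\ (c_2',c_1)}\]
has order 16 and meets $\Pi\times\Pi$ in $\tr{(\omega,\omega)}$. Modulo $F$ we have $\tilde\g^4=(c_1c_1',c_1c_1')=(1,\omega)$. So $\pi_1=\tr{(k,1),(1,k)}\rtimes\tr{\tilde\g}=\Z_2^2\rtimes\Z_8$, with abelianization $\Z_2\times\Z_8$.

\smallskip
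\emph{A.4.2.} Making $c_5$ central turns $\T$ into $\T(2^4)\times\tr{c_5}$ and $F$ into $\tr{(c_5,c_5)}$. Write $\T(2^4)=\Lambda\rtimes\{\pm1\}$ for a lattice $\Lambda\subset\mathbb C$, and take for $\tau$ a primitive vector. Then $\pi_1$ is the group of affine maps of $\mathbb C^2$ generated by $-1$, by $\tilde\g$ and by the translations $(\lambda_1,\lambda_2)$ with $\lambda_1\equiv\lambda_2\bmod2\Lambda$. Use the coordinates $w_1=(x+y)/2+\tau/4$ and $w_2=(y-x)/2-\tau/4$. The group is then generated by $\Lambda^2$, $(w_1+\tau/2,-w_2)$ and $(-w_1,w_2+\tau/2)$. This is the Keum--Naie group, whose abelianization is $\Z_2^3\times\Z_4$ \cite[\S\S1 and 3]{BC}.

\smallskip
For $K=8$ the group $\pi_1=\G$ is infinite. It has the same abelianization as $\G^*=\G/[\Pi\times\Pi,\G]$, which is a central extension of $G$ by $D=\Pi/[\Pi,\T]$. A pair in $\Pi\times\Pi$ maps to the sum of its entries in $D$.

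\smallskip
\emph{A.5.1.} Put $e_{ij}=(c_ic_j)^2$. The group $D$ is generated by $f=(c_1c_3)^4$, $e_{12}$, $e_{34}$ and the $e_{i5}$. Each of these is inverted by some $c_i$, so $2D=0$. From $c_1\cdots c_5=1$ we get $\sum_ie_{i5}=0$ and $e_{34}=e_{12}+e_{15}+e_{25}$. The elements $e_{12},e_{15},e_{25},e_{35}$ form a basis of $D/\tr f$. Indeed, they are independent in $\T'/[\T',\T]$, where the only relation among the $e_{ij}$ with $i<j\le4$ is that their sum vanishes.

The group $G$ has the presentation
\[\tr{a,\g,v\mid a^2,\ (a\g^2)^2,\ (a\g a\g^{-1})^2,\ v^2,\ [v,a],\ [v,\g]}.\]
To see this, note that $a$ and $\g a\g^{-1}$ commute and invert $\g^2$. The latter also commutes with $\g^2a\g^{-2}=\g^4a$. So $\g^8=1$ and the order is at most 64.

Lift the generators to $(c_1,c_1c_5)$, $\tilde\g$ and $(c_3c_4,c_3c_4)$, with $\tau=c_1c_3$. The six relators take the values
\[e_{15},\quad e_{35},\quad f,\quad0,\quad e_{15}+e_{25},\quad e_{25}.\]
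So $H_1=\tr{a,v,e_{12}}\times\tr\g=\Z_2^3\times\Z_8$, with $4\g=e_{35}$.

\smallskip
\emph{A.5.2--A.5.5.} Now $D$ is the group of Lemma \ref{star}. Lift $\f$ to $\T^*$ by the formulas \eqref{f444}, take $\tau=a^2c^2\zeta$, and put $\sigma=\e_a\e_b\e_c$. The lemma gives
\begin{gather*}
\f(a^2)=a^2u_b\e_c(\e_b\e_c)^e,\qquad\f(b^2)=b^2u_c\e_a,\qquad\f(c^2)=c^2u_b\e_b^e,\\
\f(u_a)=u_a\sigma,\qquad\f(u_b)=u_b\e_b,\qquad\f^2(a)=au_c\e_a\sigma^e,\qquad\f^2(b)=bu_b\e_b^e,\\
a^\tau=au_c[\zeta,a],\qquad b^\tau=bu_b\e_b\e_c[\zeta,b].
\end{gather*}
Since $\f$ is trivial on $D$, the map $h\mapsto(h,\f(h))$ embeds $\hat H$ in $\G^*$. Put $\delta_h=\f^2(h)^{-1}h^\tau$ and $\delta_0=\f(\tau)^{-1}\tau$. Then $H_1$ is obtained from $\hat H^{ab}\times D\times\Z\g$ by imposing
\[2b=\delta_a,\qquad2c=\delta_b,\qquad2\g=2b+\delta_0 .\]
Hence $H_1=\Z_4^\rho\times\Z_2^{6-2\rho}$, where $\rho$ is the rank of $\delta_a,\delta_b,\delta_0$. In the basis $\e_a,\e_b,\e_c$ these vectors are:
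\[\begin{array}{c|cccc}
&\zeta=1&\zeta=u_a&\zeta=u_b&\zeta=u_c\\\hline
e=0&100,011,001&111,010,110&101,110,011&110,111,100\\
e=1&011,001,000&000,000,111&010,100,010&001,101,101
\end{array}\]
The ranks are $3,3,2,3$ and $2,1,2,2$. By Lemma \ref{four}, these give the last four rows of Table \ref{tab}.
\end{proof}

\section{The classification}\label{cla}

We now take arbitrary data satisfying the hypotheses of the Theorem.

\subsection{Odd primes}
An odd prime $p$ dividing $\alpha$ divides some $m_i$. So (A) gives:
\begin{itemize}
\item[($*$)] $\Sigma$ contains a class of subgroups of order $p$, and no such class in $\Sigma$ is stable.
\end{itemize}
In particular a Sylow $p$-subgroup $P$ is not cyclic. By (G1), both ($*$) and condition (A) for $p$-elements hold also in $\bar H=H/O_{p'}(H)$. A subgroup of order $p$ in an elementary abelian group is called a \emph{line}.

\begin{lem}
The group $H$ is solvable.
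\end{lem}

\begin{proof}
Let $L$ be a nonabelian composition factor. By Proposition \ref{types}, $N\le14112$ and $N$ is divisible neither by 105 nor by $|U_3(3)|=6048$. So $L$ is $\mathfrak A_5$, $\mathfrak A_6$, $L_2(7)$ or $L_2(8)$, and the largest prime $p$ dividing $\alpha$ is odd.

If $p=5$, then $L$ is alternating, and either the type is $(2,3,10)$, or $K=6$ and the type is $(2,4,5)$ or $(2,5,5)$. Otherwise $56\mid N$. Then either $p=7$ and $K$ is even, or $p=3$, $K=7$ and $8\mid\alpha$. In all cases $|P|=p^2$, so $P=\Z_p^2$. This excludes $L_2(8)$ when $p=3$. Moreover, $N$ is too small for a second nonabelian composition factor.

Since $p$ divides $|L|$ exactly once and does not divide $|\mathrm{Out}(L)|$, (G2) shows that the generalized Fitting subgroup of $\bar H$ is $L\times\Z_p$. Hence $H$ maps onto a subgroup of $\mathrm{AGL}_1(p)$ containing $\Z_p$. This is impossible for $(2,3,7)$ and $(2,3,10)$. For $(2,5,5)$, the group $H$ has order 600 and no subgroup of index 2. So it is $\mathrm{SL}_2(5)\times\Z_5$. Then $h_1$ is central and $H$ is abelian, which is absurd.

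In the remaining cases, the normalizer of $P$ is transitive on the lines other than the two axes. For $p=3$, an element of $L$ acts as $\mathrm{diag}(-1,1)$. For $(2,4,5)$, the image of $H$ in $\mathrm{Aut}(\mathfrak A_5)$ is not dihedral, so $h_2$ has order 4 there and the image is $\mathfrak S_5$. As $|H^{ab}|\le2$, some element acts as $\mathrm{diag}(2,\pm1)$. Thus all three classes of lines are stable, contrary to ($*$).
\end{proof}

\begin{lem}\label{small}
The types $(2^6)$ and $(2^3,6)$ do not occur.
\end{lem}

\begin{proof}
Here $K\in\{2,4,8\}$, $N=K$ or $9K$, and $H$ is generated by involutions. If $H$ has four Sylow $3$-subgroups, it maps onto $\mathfrak S_4$ with kernel of order 3. Then $K=8$, but all classes of involutions are stable by (G1), contrary to $\nu=0$.

So $T=H/O_3(H)$ has order $K$, and by (G1) we may test the conjugacy of involutions in $T$. If $K\le4$, then $\f$ is trivial on $T$ by (B). For $K=2$, all $\nu_{ij}$ are at least $\frac12$. For $K=4$, at least six of them are positive integers. In both cases $\nu>8-K$.

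If $K=8$, then $T=D_4$ or $\Z_2^3$. In $D_4$, both classes of reflections lie in $\Sigma$, so $\nu>0$. In $\Z_2^3$, the map $\f$ fixes at least four elements. So $\nu=0$ leaves at most two nontrivial elements in $\Sigma$, and these cannot generate.
\end{proof}

\begin{prop}
If $\alpha$ is not a power of 2, the family is A.3.2.
\end{prop}

\begin{proof}
\emph{List} (I). The group $\T(2,3,7)$ is perfect, whereas $H$ is solvable.

For the three types with $5\mid\alpha$, take $p=5$. By (G2), $\bar H=P\rtimes A$ with $A$ acting faithfully, and the type gives $|A|\le2$. For $(2,4,5)$ and $(2,5,5)$ this makes $P$ cyclic. For $(2,5,10)$, either $P$ is cyclic or $h_3^2$ generates the centre of $\bar H$. Each case contradicts ($*$).

For $(2,3,9)$, follow the derived series. We find $H/H'=\Z_3$ and $H/H''=\mathfrak A_4$. The group $H''$ has order $27K$ and acts on $C$ with type $(3^4)$. It has no subgroup of index 2, so $K\ne6$. Next, $H''/H'''$ is the irreducible $\mathfrak A_4$-module $\Z_3^3$, so $|H'''|=K$. The orbits of lines in $\Z_3^3$ have sizes 3, 4 and 6. They are therefore stable, and $h_3^3$ violates ($*$).

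For $(2,3,18)$, we have $N=81K$ with $K\in\{2,4,8\}$. If the Sylow $3$-subgroup is normal, the quotient is generated by $h_1$, so $K=2$. Then $h_1=z_3$ is central and $H$ is abelian, which is absurd. Otherwise $H$ permutes four Sylow subgroups. It does so through $\mathfrak A_4$, because $h_3$ cannot act with order 4. The kernel has order $27K/4$ and contains $z_3$. So $K=8$, and the involutions of the kernel are all conjugate, contrary to $\nu=0$.

\smallskip
For lists (II) and (III) take $p=3$ and $M=O_{3'}(H)$. We have $|P|=9$, or $K=6$ and $|P|=27$. If $P$ is not normal in $\bar H$, then (G2) gives $\bar H=\Z_3^2\rtimes\mathrm{SL}_2(3)$ or $\Z_3^2\rtimes\mathrm{GL}_2(3)$. There the subgroups of order 3 form three classes, of sizes 4, 12 and 24, contrary to ($*$). So $\bar H=P\rtimes A$, where $A$ acts faithfully on the Frattini quotient of $P$. Since $A\le\mathrm{GL}_3(3)$ and $13\nmid N$, it is a $2$-group.

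\smallskip
\emph{List} (II). Replacing each $m_i$ by its $2$-part gives a cyclic or dihedral polygonal group of order at most $\alpha/3$. So $|A|\le\alpha/3$, and the quotient of $\bar C=C/M$ by $P$ is rational. Let $(3^k)$ be the type of the action of $P$ on $\bar C$. Hurwitz's formula gives
\begin{equation}\label{k}
2k/3-2\le2|A|/\alpha\le2/3 .
\end{equation}
If $k\le2$, then $P$ is cyclic. If $k=3$, then $P$ is $\Z_3^2$ or the Heisenberg group, and $\Sigma$ contains all subgroups of order 3 above three of the four lines of the Frattini quotient. This contradicts (A). Hence $k=4$ and $|A|=\alpha/3$.

Suppose that $|P|=9$. By (A), two lines lie in $\Sigma$ and the other two lie in $\f(\Sigma)$. Each line in $\Sigma$ contains two of the four generators. By \eqref{mult}, the kernel of every character of $P$ in $H^1(\bar C)$ is a line in $\f(\Sigma)$. Equality in \eqref{k} means that $C\to\bar C$ is \'etale. So for a prime $\ell\ne3$, the $P$-module $M/M'M^\ell$ is a quotient of $H_1(\bar C,\F_\ell)$. But $G$ acts on this module, so the kernels of its constituents form a stable set. The module is therefore zero for every $\ell$, and $M=1$.

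Thus $N=3\alpha$, and $(K,|A|)=(2,2)$ or $(1,4)$. In the second case all $m_i$ divide 6, so $A=\Z_2^2$. Unless $A=\{\pm1\}$, it fixes two lines and swaps the other two. Both pairs are then stable, and one of them is the pair in $\Sigma$, which is impossible. So $A=\{\pm1\}$ and the type is $(2^2,3^2)$. By (B), $G=\F_9\rtimes\tr i$. Using automorphisms of $G$ we arrange $h_1=\g^2$, $h_3=1$ and, by (A), $h_4=\pm(1+i)$. The full twist of $(h_2,h_3)$ inverts $h_3$, so the sign is immaterial. This is A.3.2.

Suppose that $|P|=27$. Then $|M|=\alpha/6$, and $\alpha\in\{12,24\}$ by Proposition \ref{types}a). The group $MP$ is generated by elements of order 3, so $M=\Z_2^2$ and $P$ acts nontrivially on it. Hence the type is $(2,4,6)$ and $A=D_4$. The Frattini quotient of $P$ is a quotient of the $A$-module $\T(3^4)^{ab}=W_1\oplus W_2$. Here $W_j$ is irreducible of dimension $j$, and the kernel of $W_1$ is a four-group. As $P$ is not cyclic and acts on $M$ through a quotient of order 3, we get $P=W_1\oplus W_2$.

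Now $\f$ preserves that four-group, so we may choose $\g$ to centralize $A$. It then acts by a sign on each $W_j$, while the centre of $A$ acts as $(1,-1)$. So every class of lines is stable, contrary to ($*$).

\smallskip
\emph{List} (III). By Lemma \ref{small} only $(2,4,12)$ remains, with $K\in\{2,4,8\}$. The image of $h_3$ in $A$ fixes a nonzero vector, so it has order at most 2. Thus $\bar H$ is a quotient of $\T(2,4,6)$, and the argument with \eqref{k} gives $A=D_4$. Then $|M|=K/2\le4$. As $A$ preserves no line, $P$ centralizes $M$ and is normal in $H$. By (E), two of the three nontrivial Frattini cosets of $H/P$ consist of elements of order 4 in the image of $\Sigma$. This contradicts (A), by (G1).
\end{proof}

\begin{prop}
If $\alpha$ is a power of 2, then $H$ is a $2$-group.
\end{prop}

\begin{proof}
Otherwise $K=6$ or 7. Let $p$ be its odd prime factor and $P$ a Sylow $p$-subgroup. By (G2), $H/O_2(H)=D_p$. Each $h_i$ maps to a reflection or to 1. The number of reflections is even and greater than two, so it is four. Hence the type is $(2^3,4)$ or $(2^5)$, and the stable sign character has multiplicity 2.

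If $P$ is normal, then (G1) shows that $H/P$ satisfies (A) and has $\bar\nu\le\nu$. By Remark \ref{quo}, $8=\bar K+\bar\nu\le K/p+\nu<8$, which is absurd. So $D_p$ acts faithfully on the Frattini quotient of $O_2(H)$. For $p=7$ this is impossible, since $|O_2(H)|\le8$ and $D_7$ does not embed in $\mathrm{GL}_3(2)$.

For $p=3$, take a maximal subgroup containing the normalizer of $P$. Its index is $\equiv1\pmod3$ and is the order of an irreducible $\F_2\mathfrak S_3$-module, so it is 4. Thus $H$ maps onto $\mathfrak S_4$. The kernel is stable. Otherwise $N=96$ and the kernel $\tr{h_1h_2,h_1h_3}$ of the sign would be $\F_4^2\rtimes\F_4^*$, which needs three generators. The $\mathfrak S_4$-curve has genus at least 2, because $\mathfrak S_4$ is not a quotient of the metabelian group $\T(2^4)$. All characters of $\mathfrak S_4$ are stable, so $\bar\mu>4$, a contradiction.
\end{proof}

\subsection{Three types that do not occur}
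From now on $H$ is a $2$-group. When $r\le4$ we write $a,b,c,d$ for the $h_i$.

\begin{lem}\label{inv}
Let a $2$-group $T$ be generated by an involution $a$ and an element $h$, and let $|T'|\le8$. Then $T'$ is abelian and inverted by $a$. If $|(1+h)T'|\le2$, the squares of the elements of $hT'$ are all conjugate. Otherwise $ah$ absorbs $T'$.
\end{lem}

\begin{proof}
The group $T'$ centralizes every normal subgroup of order at most 4, so it is abelian. As a module it is generated by $[h,a]$, which $a$ inverts. For $u\in T'$ we have $(hu)^2=h^2\cdot(1+h)u$. In the first case the only values are therefore $h^2$ and $(h^2)^a$. In the second case $[ah,T']=(1+h)T'$ has index at most 2 in $T'$, and $[ah,a]$ generates the quotient.
\end{proof}

\begin{prop}
The types $(2,8,8)$, $(2,4,8)$ and $(2^2,4^2)$ do not occur.
\end{prop}

\begin{proof}
For the first two types $N\ge32$, so $|H^{ab}|\ge8$ by (G3). Thus $a\Phi$ is the only nontrivial coset containing an involution, and $\f$ permutes $b\Phi$ and $c\Phi$. Also $\Phi=\tr{b^2}H'=\tr{c^2}H'$.

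\smallskip
\emph{Type $(2,8,8)$.} If $|H'|\le8$, Lemma \ref{inv} gives $h\in\{b,c\}$ such that the squares of the elements of $hH'$ are all conjugate. An odd power of $\f(b)$ or $\f(c)$ lies in $hH'$. So $h^2\in\f(\Sigma)$, contrary to (A). Otherwise $|H'|=16$ and $K=8$. Apply the lemma modulo a central involution in $H'$. This gives $h^4\in\f(\Sigma)$, contrary to $\nu=0$.

\smallskip
\emph{Type $(2,4,8)$.} Let $M$ be the normal closure of $z=c^4$ and let $R=[M,H]$, of index 2 in $M$. Apply (E) to $H/M$. It shows that $M$ is generated by the fourth powers of the elements of $b\Phi\cup c\Phi$, so $M$ is stable. It also shows that, modulo $R$, the elements of $b\Phi$ have order 4 and those of $c\Phi$ have order 8. Hence an odd power of $\f(c)$ is conjugate to $cu$ for some $u\in R$. By (A), $(cu)^2\neq c^2$, so $R\ne1$.

The curve $C/H'$ is elliptic, and $C\to C/H'$ has two branch points. So the conjugates of $z$ agree modulo $H''$, that is, $R\le H''$. If $H'/M$ were cyclic, we would get $R\le H''=[H',M]\le[R,H]$, which is absurd. Hence $|H'/M|\ge4$. Since $|H'|=8K$, this gives $|R|\le K$.

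A group of order at most 8 has no automorphism of order 8. So $z$ is central in $M$, and $M$ is elementary abelian. As $\dim R\le3$, we get $(cu)^4=z\cdot(1+c)^3u=z$. Thus $\nu_{33}>0$ and $K\le4$. Since $(1+c)u\ne0$, we must have $|R|=K=4$. The conjugates of $z$ lie in $zR$ and generate $M$, so there are four of them. Then $\nu_{33}=1$ while $N/m_3^2=4$, contrary to Lemma \ref{par}.

\smallskip
\emph{Type $(2^2,4^2)$.} Here $N=4K$ with $K\in\{2,4,8\}$. If $K\le4$, then $c^2$ and $d^2$ are central in $G$.

Suppose that $H/\Phi=\Z_2^2$. A quaternion group has no generators of this type. In dihedral and semidihedral groups, each class of cyclic subgroups of order 4 is characteristic. So $H^{ab}=\Z_2\times\Z_4$ by (G3) and (A). We may assume that $H=\tr{a,c}$. Now $|H'|=K/2\le4$, so Lemma \ref{inv} applies with $|(1+c)H'|\le2$. The element $a$ absorbs $H'$: use $[a,c]$ together with $[a,[a,c]]$ or $[a,c^2]$. If $K\le4$, then $c$ absorbs $H'$ too.

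If $\f(c)\in c\Phi$, we get $\f(c)\sim c^{\pm1}$ for $K\le4$ and $\f(c^2)\sim c^2$ for $K=8$. Both are excluded, so $\f(c)\in ac\Phi$. As $\f^2=1$ on $H^{ab}$, it follows that $\f(a)\in aH'$. Hence $\nu_{11}=2$, which excludes $K=8$. It also excludes $K=2$, where $\nu=2$ and $\nu_{33}>0$. For $K=4$ we get $\f(c^2)=c^2[a,c]\ne c^2$, a contradiction.

Suppose that $H/\Phi=\Z_2^3$. If $K=8$, then $\nu=0$ forces $\Phi$ to be a central four-group with $c^2=d^2\neq\f(c^2)$. If $K=4$, then $c^2=d^2$ generates $\Phi$ and accounts for all of $\nu=4$. In both cases $\nu_{11}=0$, and $\f(c),\f(d)$ avoid the cosets $a\Phi,b\Phi,c\Phi,d\Phi$.

These four cosets form the complement of a plane in $H/\Phi$, so they meet their image in at least two points. Thus $\f$ preserves $\{a\Phi,b\Phi\}$ and maps $\{c\Phi,d\Phi\}$ to $\{ac\Phi,bc\Phi\}$. It follows that $[a,c]=[b,c]=c^2\f(c^2)=:\kappa$. Say $\f(c)=acu$ with $u\in\Phi$. Then $\f^2(c)=\f(a)ac\,u\f(u)$ lies in the class $c\tr\kappa$, and $u\f(u)\in\tr\kappa$. So $\f(a)\in a\tr\kappa$ is conjugate to $a$, a contradiction.
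\end{proof}

\subsection{The three remaining types}

\begin{prop}
The families of type $(4^3)$ are those of \S\ref{c444}.
\end{prop}

\begin{proof}
\emph{The group $H$.} We have $16\le N\le128$ and $H/\Phi'=\hat H/Q$ for a normal subgroup $Q$. If $Q=1$, then $H=\hat H$. Otherwise $Q$ meets the centre, say $u_a\in Q$. Apply Lemma \ref{star} to $H/[\Phi',H]$, where $u_a$ is central. It shows that $\Phi'$ is the normal closure of $\e_a$. It also shows that the factors of
\[H'\ \ge\ \tr{u_b}\Phi'\ \ge\ \Phi'\ \ge\ [\Phi',H]\]
have order at most 2, and that each is generated both by a commutator with $b$ and by a commutator with $c$. If $\Phi'\ne1$, then all three factors are nontrivial and $Q\le\tr{a^2,U}$.

Suppose that $H^{ab}\ne\Z_4^2$. Then $H^{ab}=\Z_2\times\Z_4$ by (G3), and $|H'|\le16$. If $[\Phi',H]=1$, both $b$ and $c$ absorb $H'$, and one of them has order 4 in $H^{ab}$. Otherwise both have order 4 in $H^{ab}$, and one of them absorbs $H'$, because $[\Phi',H]$ has order 2 and is generated by $[\e_a,b]$ or $[\e_a,c]$. In either case a whole nontrivial coset of $\Phi$ lies in $\Sigma$. It contains one of $\f(a),\f(b),\f(c)$, contrary to (A).

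So $H^{ab}=\Z_4^2$. If $\Phi'\ne1$, then $N=128$, and the squares of the elements of $b\Phi$ lie in the single class $b^2\tr{u_b,\e_a}$. This contradicts $\nu=0$. Hence $H=\hat H/Q$, where $Q$ is $1$, $\tr{u_a}$, $U$ or $\hat H'$.

\smallskip
\emph{The extension.} No linear character is common to $V$ and $V\circ\f$. Indeed, if $Q\le U$, the quaternion group $H/\tr{U,a^2b^2,b^2c^2}$ provides a stable character of degree 2 and multiplicity 2. If $H=\Z_4^2$, then $K=1$ and $\nu=3$, so $\mu=0$.

The characters of order 4 with value $-1$ on $a$ occur in $V$. So $\f(a)\neq a^{\pm1}$ in $H^{ab}$, and similarly for $b$ and $c$. If $\f$ swapped two cosets, say $b\Phi$ and $c\Phi$, then $a=b^{\pm1}\f(b)^{\pm1}$ would violate this. So on $H^{ab}$ we have $\f(h)=h\,\omega(h)^2$, for an endomorphism $\omega$ of $H/\Phi$ without eigenvectors. After exchanging $b$ and $c$ by a braid move if necessary, $\omega(a)=b$ and $\omega(b)=c$.

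If $H=\Z_4^2$, every fixed element has the form $h\f(h)$, contrary to (B). If $Q=1$, apply Lemma \ref{four}. In the other two cases, the proof of that lemma reduces $\f$ to \eqref{f444} with $e=0$, where $\zeta$ is central in $H$ and fixed by $\f$. For $Q=\tr{u_a}$ this means $\zeta\in\tr{u_b}$, and replacing $\g$ by $a^2\g$ if necessary gives $\zeta=1$. For $Q=U$ we have $\nu=6$, so $t=0$. The translate of \eqref{sq} by $\zeta$ must then avoid $1,a^2,b^2,c^2$, which forces $\zeta=1$.
\end{proof}

\begin{prop}
The families of type $(2^3,4)$ are A.1.1 and A.3.1.
\end{prop}

\begin{proof}
By (A), $H$ is not dihedral, so $H^{ab}=H/\Phi=\Z_2^3$. The character $\lambda$ with value $-1$ on $a,b,c,d$ has multiplicity 2. Its kernel is $H^+=\tr{ab,ac}$. The derived subgroup $M$ of $H^+$ is the normal closure of $z=d^2$. Put
\[x=(ab)^2,\qquad y=(ac)^2,\qquad w=(bc)^2,\qquad R=[\Phi,H]\Phi^2 .\]
Then $x,y,w$ generate $\Phi/R$, and $z\equiv xyw$ modulo $R$. The square of an element modulo $R$ depends only on its coset modulo $\Phi$.

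\smallskip
\emph{Step 1: $R=[M,H]$, and so $z\notin R$.} Clearly $[M,H]\le R$. Suppose first that $\lambda$ is stable, and work modulo the stable subgroup $[M,H]$. Then $\Phi$ is central in $H^+$ and inverted by $a$. If $\Phi$ is not elementary abelian, it has a non-real character with value $-1$ on $z$. Above it lies an irreducible representation of degree 4, induced from $H^+$. By \eqref{mult}, this representation and its twist both have multiplicity 2, contrary to Remark \ref{quo}. So $\Phi$ is elementary abelian and central, as claimed.

Suppose now that $\lambda$ is not stable. Then $z\notin R$, since otherwise $H^+$ would be generated by the elements whose squares lie outside $R$. Any surjection from $H$ onto $D_8$ sends $a,b,c$ to reflections, and so determines $H^+$. Hence there is no such surjection, and $H^+/M$ has exponent at most 4. Thus $[M,H]\le R<M$, which proves the claim.

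\smallskip
\emph{Step 2: the quotient $H/R$.} Suppose that none of $x,y,w$ lies in $R$. Then $\f$ permutes $a\Phi,b\Phi,c\Phi$, so $\lambda$ is stable. The character of $\Phi/R$ with value $-1$ on $x,y,w$ exists and is stable. Above it lie two representations of degree 2, in which $d$ acts as $\pm i$. Both occur in $V$, contrary to Remark \ref{quo}.

After braid moves we may therefore assume that $w\in R$, and that either $x\in R$ or $x,y$ are independent modulo $R$. If $x\in R$, then $\Phi=M$, and (G3) applied to $H^+$ shows that $M$ is cyclic. So $K=1$ and $H=\tr{a,c}\times\tr b=D_4\times\Z_2$.

Otherwise $H/R=\Z_2^2\wr\Z_2$ and $|R|=K/2$. The map $\f$ then fixes $a\Phi$ and permutes $b\Phi,c\Phi,bc\Phi$. Modulo $R$, both $a$ and $d$ absorb $\Phi$.

\smallskip
\emph{Step 3: $R=1$.} Suppose not, and put $R_1=[R,H]R^2$. Modulo $R_1$, the group $\Phi$ is abelian and inverted by $a$, so $z$ commutes with $a$ as well as with $d$. By Step 1, $R/R_1$ has order 2 and is generated by $[z,b]\equiv[z,c]$.

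Let $K=8$, so that $|R|=4$. The square $z$ centralizes $R$, so $M$ is elementary abelian and $R_1=[R,H]\neq1$. The involution $b$ centralizes $[z,b]$ and $R_1$, hence all of $R$. So does $c$, and therefore $a$ does not. Thus the involutions in $aR$ are all conjugate, and $\f(a)\sim a$. This contradicts $\nu=0$.

Let $K=4$. The involutions in $b\Phi$ form the single class $b\tr{x,R}$, and $|Z(b)|=16$. The same holds for $c$, with $y$ in place of $x$. Since $\nu=4$, we may assume that $\f$ fixes $b\Phi$ and swaps $c\Phi$ with $bc\Phi$; moreover $\f(a)\not\sim a$. Then $\f(y)\in zR$, so $y^2=1$ and $E=\tr{a,\Phi}\cong\Z_2^4$. Replacing $\g$ by $c\g$ if necessary, we have $\g^2\in E$. Now $\f$ swaps the two classes in $a\Phi$ and moves $y$, so it fixes at most four elements of $E$. Each of these then has the form $h\f(h)$ with $h\in E$, contrary to (B).

\smallskip
\emph{Step 4: the extension.} Now $K\le2$, and $d\Phi$ is a single class, which $\f$ must move. Up to the symmetries $b\leftrightarrow c$ for $K=2$ and $a\leftrightarrow c$ for $K=1$, it follows that $\f$ fixes $a\Phi$ and $b\Phi$, and maps $c\Phi$ to $bc\Phi$. Choose $\g$ commuting with $a$. Replacing $\g$ by $a\g$ multiplies $\f(c)$ by $xy$. The full twist of $(a,b)$, followed by conjugation by $b$, replaces $b$ by $bx$. So we may assume that $\f(c)=bc$. Since $\f^2(c)\sim c$, we get $\f(b)\in\{b,by\}$.

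If $\f(b)=b$, then $\nu\ge6$, so $t=0$. But $\g^2$ is central in $G$, so one of $\g,y\g,c\g$ has its square in $\tr z\subset\Sigma$. This is a contradiction. Hence $\f(b)=by$, and $a\g^2$ is central in $G$. So $\g^2\in a\tr x$ for $K=2$, and $\g^2\in a\tr y$ for $K=1$. Replacing $\g$ by $y\g$ or $b\g$ if necessary, we obtain \eqref{f2224}.
\end{proof}

\begin{prop}
The families of type $(2^5)$ are A.2.1, A.4.1, A.4.2 and A.5.1.
\end{prop}

\begin{proof}
Here $N=4K$, and $H$ is not cyclic. If $H=\Z_2^2$, then $\f=1$ by (B), and $\nu=11$. If $H$ is a larger dihedral group, the reflections alone give $\nu\ge8$. So $|H/\Phi|\ge8$ and $|\Phi|\le4$.

We first make an observation. Suppose that $|H/\Phi|=8$ and that no $h_i$ lies in $\Phi$. After renumbering, $h_3\equiv h_4$ and $h_1h_2h_5\equiv1$ modulo $\Phi$. Each pair $(i,j)$ with $h_i\equiv\f(h_j)$ contributes 2 to $\bar\nu\le6$. So $\f(h_3)$ is congruent to no $h_i$. Renumbering $h_1,h_2,h_5$, we obtain
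\begin{equation}\label{tv}
\f(h_3)\equiv h_3h_5,\qquad\f(h_5)\equiv h_5,\qquad\f\{h_1,h_2\}\equiv\{h_1,h_2\}\pmod\Phi .
\end{equation}

\emph{Case $\Phi=1$.} If $N=8$, then \eqref{tv} gives $\nu=6$, so $t=0$. Thus $\f$ fixes the element $\g^2\notin\Sigma$. Hence it swaps $h_1$ and $h_2$, and we may take $\g^2=h_1h_3$. This is A.2.1.

If $N=16$, then $\nu=4$. So $\f$ fixes one generator, say $h_5$, and moves the others out of $\Sigma$. By (B), the map $1+\f$ has rank one, so $\f(h_i)=h_ik$ for $i\le4$ and some fixed element $k$. Being fixed, $k$ is a product of an even number of $h_1,\dots,h_4$. It is not of the form $h_ih_j$, so $k=h_5$. By (B), the fixed element $\g^2$ is not in $\tr{h_5}$. After renumbering it is $h_1h_3$. This is A.4.2.

\smallskip
\emph{Case $|\Phi|=4$.} Here $\nu=0$. If $h_5\in\Phi$, say, then $\Phi$ must be a central four-group. The cosets $h_1\Phi,\dots,h_4\Phi$ then consist of involutions and form the complement of a subgroup. So $H=\Z_4^2\rtimes\{\pm1\}$, and all involutions outside $\Phi$ lie in $\Sigma$. This contradicts $\nu=0$.

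Otherwise \eqref{tv} holds. The cosets $h_1h_5\Phi$ and $h_3h_5\Phi$ contain involutions, so $h_5$ is central modulo $[\Phi,H]\Phi^2$. Hence $\Phi$ is the normal closure of $k=(h_1h_3)^2$. This element commutes with $h_5$ and is inverted by $h_1$ and $h_3$. So $\Phi=\tr k$, and $h_1$ absorbs $\Phi$. By \eqref{tv}, again $\nu>0$.

\smallskip
\emph{Case $|\Phi|=2$.} Either $H$ is extraspecial of order 32, or it is generated by a subgroup $D_4$ and its centre $Z$. The groups $D_4\circ\Z_4$ and $(D_4\circ\Z_4)\times\Z_2$ and the extraspecial groups have respectively 3, 6 and at most 9 classes of noncentral involutions. Of these, $\Sigma$ would contain 3, at least 4, and 5. This gives $\nu>8-K$ in each case.

So $H=D_4\times\Z_2$ or $D_4\times\Z_2^2$. After braid moves the generators are $(a,au,b,bv,uv)$, where $a,b$ are reflections generating $D_4$, $z=(ab)^2$ and $Z=\tr{z,u,v}$.

If $K=8$, then $\f$ maps the sets $a\tr{u,z}$ and $b\tr{v,z}$ onto their complements in $aZ$ and $bZ$, in some order. If it swapped $aZ$ and $bZ$, it would fix $h_5=uv$. So it preserves them and fixes $u,v$ modulo $z$. Since it moves $uv$, we may assume that $\f(u)=uz$ and $\f(v)=v$.

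If $K=4$, say $u\notin\tr z$. Then $aZ\subset\Sigma$, which already accounts for $\nu=4$. Hence $v\in\tr z$, $\f(b)\in bu\tr z$ and $\f(u)=uz$. The full twist of $(h_2,h_3)$ lets us assume that $v=1$.

In both cases, after an inner automorphism, $\f(a)=ap$ and $\f(b)=bq$ with $p\in\tr{u,v}$ and $q\in u\tr v$. For $K=8$ we also have $p\in v\tr u$. Then $\f^2(b)=bz$, so $\g^2\in aZ\cup abZ$. The first coset is excluded: for $K=4$ it lies in $\Sigma$, and for $K=8$ it contains no fixed element. So $\f$ fixes an element of $abZ$. This forces $p=q=uv$ and $\g^2\in ab\tr{v,z}$. Replacing $\g$ by $u\g$ and swapping $h_3,h_4$ as needed, we obtain \eqref{f25}. These are A.5.1 and A.4.1.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Section \ref{num}, $S$ is of general type and its type appears in Proposition \ref{types}. This section has treated every type on that list, and only the families of Section \ref{con} remain. Those families exist, and their invariants were computed in Sections \ref{con} and \ref{pi}.
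\end{proof}

\end{document}
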